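\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\bbk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\ma}{\mathfrak m}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\BP}{\mathbb P}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}
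\newcommand{\sExt}{\mathcal{E}xt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Polynomiality of coadjoint invariants]{Criteria for the polynomiality of
coadjoint invariants of Lie algebras and their contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ with $\operatorname{char}\bbk=0$. Let $\q$ be
a Lie algebra of dimension $n$ and index $l$, and let $S(\q)^\q=\bbk[\q^*]^\q$ be the algebra of
its coadjoint invariants. We say that $\q$ has the {\it Kostant property\/} if there are $l$
homogeneous invariants whose differentials are linearly independent off a subset of
codimension $\ge2$. These invariants then generate $S(\q)^\q$ freely, and under mild
conditions the converse holds too (Proposition~\ref{prop:poly}). Reductive Lie algebras have this
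property \cite{ko}.

For a non-reductive $\q$, the standard tool is Panyushev's theorem \cite[Theorem\,1.2]{p}. If the
set $\q^*_{sing}$ of non-regular points contains no divisor, then $l$ independent homogeneous
invariants with sum of degrees $(n+l)/2$ generate $S(\q)^\q$. To apply it, one must first produce the
invariants. For a $\mathbb Z_2$-contraction of a reductive algebra $\g$, they are sought in \cite{p}
as limits of a {\it good generating system\/} of $S(\g)^\g$. This leaves two general questions.
Can polynomiality be recognised without finding any invariants? Can a contraction have polynomial
invariants although no good generating system exists? We answer both for the following classes of
Lie algebras.

As in \cite{py08}, $\q$ has the {\it codim--$c$ property\/} if $\q^*_{sing}$ has codimension
$\ge c$. We say that $\q$ has the {\it weak codim--3 property\/} if it is unimodular and the points
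$\xi\in\q^*_{sing}$ with a {\it nilpotent\/} stabiliser $\q_\xi$ form a set of codimension $\ge3$.
All $\mathbb Z_2$-contractions of reductive Lie algebras have the latter property
(Proposition~\ref{prop:z2}).

Let $x_1,\dots,x_n$ be a basis of $\q$ and $\Pi=([x_i,x_j])$ the structure matrix, whose entries are
linear forms on $\q^*$. For a subspace $W\subset\q^*$, let $K_W\subset\bbk[W]^n$ be the kernel of
$\Pi|_W$, and put $K=K_{\q^*}$. If $W$ is a general two-dimensional subspace, then $K_W$ is a free
graded module of rank $l$. The degrees $m_1\le\dots\le m_l$ of its generators are the
{\it Kronecker indices\/} of $\q$. They are the minimal indices of a pencil of two numerical
matrices, cf.~\cite{vo,bz}.

\begin{thm}\label{thmA}
Assume that $\q$ has the codim--3 property, or that it has the weak codim--3 property and\/
$\trdeg S(\q)^\q=l$. The following conditions are equivalent:
\begin{itemize}
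\item[\sf (i)] $\q$ has the Kostant property;
\item[\sf (ii)] $K$ is a free $S(\q)$-module;
\item[\sf (iii)] for a general three-dimensional $W\subset\q^*$, the component of degree $m_l$ of
$K_W$ has dimension $\sum_i\binom{m_l-m_i+2}{2}$.
\end{itemize}
For unimodular $\q$, they hold if and only if $S(\q)^\q$ is a polynomial algebra in $l$ variables.
\end{thm}

Condition (iii) concerns the rank of a linear system in $O(n^3)$ unknowns, built from three
numerical matrices. For an arbitrary Lie algebra, (i) is equivalent to (ii) together with a local
condition in codimension two (Theorem~\ref{thm:general}).

The second result is a counterpart of Panyushev's inequality in which no invariants occur. If
$\q$ has the codim--3 property, let $\delta(\q)$ be the sum of the degrees of the components of
$\q^*_{sing}$ of codimension three, counted with the multiplicities defined in
Section~\ref{sect:degree}. A component with general stabiliser $\tri\dotplus\bbk^{l-1}$ has
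multiplicity one.

\begin{thm}\label{thmB}
If $\q$ has the codim--3 property, then
\[
   \delta(\q)\ \le\ \sum_{i=1}^l\frac{m_i(m_i+1)(2m_i+1)}{6}\,,
\]
and equality holds if and only if $\q$ has the Kostant property.
\end{thm}

A {\it deformation\/} of $\q$ is a Lie algebra $\fQ$ over $\bbk[[t]]$, free of rank $n$, with
$\fQ/t\fQ=\q$. Its {\it generic fibre\/} is $\q'=\fQ[t^{-1}]$. Every contraction to $\q$ gives such a
deformation. Invariants pass from $\q'$ to $\q$ by taking limits. We prove that they can also be
moved in the opposite direction.

\begin{thm}\label{thmC}
Let\/ $\fQ$ be a deformation of $\q$ with\/ $\ind\q'=\ind\q=l$. Assume that $\q$ has the codim--3
property, or that $\q$ has the weak codim--3 property and\/ $\trdeg S(\q')^{\q'}=l$.
\begin{itemize}
\item[\sf 1.] If $\q$ has the Kostant property, then so does $\q'$, with the same degrees, and
every invariant of $\q$ lifts to an invariant of\/ $\fQ$.
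\item[\sf 2.] If $\q'$ has the Kostant property, then the following are equivalent:
\begin{itemize}
\item[\sf (i)] $S(\q)^\q$ is a polynomial algebra;
\item[\sf (ii)] $\q'$ has basic invariants that lie in $S(\fQ)$ and remain algebraically
independent modulo $t$;
\item[\sf (iii)] $\q$ and $\q'$ have the same Kronecker indices.
\end{itemize}
\end{itemize}
\end{thm}

For these contractions, therefore, the method of good generating systems succeeds whenever the
invariants are polynomial, and a single matrix pencil tells whether it does. Another consequence is
that, for a fixed index, the codim--3 and Kostant properties together define an open subset of
the variety of Lie algebras (Corollary~\ref{cor:open}).

Let us compare this with earlier work. The sum rule for the degrees of basic invariants was extended
by Ooms--Van den Bergh \cite{ov} and Joseph--Shafrir \cite{js}. Vorontsov \cite{vo} bounded these
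degrees from below by the numbers $m_i+1$. Yakimova \cite{y14} showed that a good generating
system suffices for general one-parameter contractions. For $\mathbb Z_2$-contractions of reductive
algebras, the equivalence of (i) and (ii) in Theorem~\ref{thmC} follows from the case-by-case results of
\cite{p,y14,y17}. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thmA} is well known, cf.\
\cite[Theorem\,5.8]{p}.

Two of our tools come from other subjects. Section~\ref{sect:integr} proves a graded variant, with
parameters, of Malgrange's singular Frobenius theorem \cite{ma}. It uses a form of the
de~Rham--Saito division lemma \cite{sa}. In the codim--3 case, the implication
(ii)$\Rightarrow$(i) of Theorem~\ref{thmA} could be deduced directly from \cite{ma}. The
reduction to three variables is Horrocks' splitting criterion, in the form given by Abe and
Yoshinaga \cite{ay}.

The results have two limitations. They do not settle the equidimensionality part of
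\cite[Conjecture\,0.1]{p}. Also, Theorems~\ref{thmA} and \ref{thmC} become false if only the
codim--2 property is assumed, as we show in Section~\ref{sect:ex}.

A direct sum of Lie algebras is written $\dotplus$, and $M^\vee$ is the dual of a module or a sheaf.
Free homogeneous generators of an algebra of invariants are called {\it basic invariants}. Lie algebras
need not be algebraic.

\section{The kernel of the structure matrix}\label{sect:kernel}

\noindent
Put $S=S(\q)$ and identify $S^n$ with the module $\Omega^1$ of polynomial $1$-forms on $\q^*$. A
polynomial $f$ is invariant if and only if $df\in K$. The module $K$ has rank $l$, and
$\Omega^1/K$ is torsion-free. In particular, $K$ is reflexive.

Over a factorial ring, call a system of $1$-forms $\omega_1,\dots,\omega_k$ {\it primitive\/} if
the coefficients of $\omega_1\wedge\dots\wedge\omega_k$ have greatest common divisor $1$. A
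subsystem of a primitive system is primitive. By Cramer's rule, a primitive system satisfies
\begin{equation}\label{eq:cramer}
  \beta\wedge\omega_1\wedge\dots\wedge\omega_k=0\quad\Longrightarrow\quad
  \beta\in\langle\omega_1,\dots,\omega_k\rangle
\end{equation}
for every $1$-form $\beta$. Hence $l$ primitive elements of $K$ form a basis. Conversely, a basis of
$K$ is primitive, because $K$ is a direct summand of $\Omega^1$ at each prime of height one. Thus
{\it $\q$ has the Kostant property if and only if $K$ has a basis $df_1,\dots,df_l$ with
homogeneous $f_i$}.

The next statement is known \cite{ppy,js}. We include the short argument for (ii).

\begin{prop}\label{prop:poly}
{\sf (i)} If $df_1,\dots,df_l$ is such a basis, then $S^\q=\bbk[f_1,\dots,f_l]$.

{\sf (ii)} Let $S^\q$ be a polynomial algebra in $l$ variables. If $\q$ has no proper
semi-invariants, or is unimodular with the codim--2 property, then $\q$ has the Kostant property.
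\end{prop}

\begin{proof}
(i) Every invariant is algebraic over $\bbk[f_1,\dots,f_l]$, and this algebra is algebraically
closed in $S$ by \cite[Theorem\,1.1]{ppy}.

(ii) Let $f_1,\dots,f_l$ be basic invariants and $F$ the greatest common divisor of the
coefficients of $\Theta=df_1\wedge\dots\wedge df_l$. Then $F$ is a semi-invariant. It is in fact
invariant. In the second case this is because $\Theta/F$ is, up to a scalar, the contraction of the
volume form with the top nonzero power of the Poisson tensor, see \cite[proof of Theorem\,1.2]{p}.

Suppose that $F$ has an irreducible factor $P$ in $S^\q$. Then some prime factor $s\in S$ of $P$
satisfies $sS\cap S^\q=PS^\q$. Otherwise there is $g\in S^\q\setminus PS^\q$ divisible by all of them,
and $g^N/P\in S^\q$ for large $N$, which is absurd. So the divisor $\{s=0\}$ dominates the hypersurface
$\{P=0\}$ in $\bbk^l$. If $P$ has order $e$ along this divisor, then $\Theta$ has order exactly $e-1$
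along it. This contradicts the fact that $P$ divides $F$.
\end{proof}

\begin{lm}\label{lm:depth}
Let $A$ and $A/tA$ be regular Noetherian domains, $t\ne0$, and let $M$ be a finitely generated
reflexive $A$-module. Suppose that $M/tM$ is a submodule of a free $A/tA$-module $F$ of finite rank, and
that the support of $N=F/(M/tM)$ has codimension $\ge3$ in $\operatorname{Spec}A/tA$. Then $N=0$.
\end{lm}

\begin{proof}
Otherwise, localise at a minimal prime of the support of $N$. Then $(A,\ma)$ is local of
dimension $d\ge4$, and $N$ has finite length. As $F$ has depth $\ge3$, we get
$H^1_\ma(M/tM)\simeq N$ and $H^2_\ma(M/tM)=0$. So $t$ acts surjectively on $H^2_\ma(M)$.

The module $H^2_\ma(M)$ is Matlis dual to $\Ext^{d-2}_A(M,A)$. The latter has finite length, since the
reflexive module $M$ has projective dimension $\le d-3$ at each non-maximal prime. By Nakayama's
lemma, $H^2_\ma(M)=0$. Also $H^1_\ma(M)=0$ by reflexivity. Hence $H^1_\ma(M/tM)=0$, a contradiction.
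\end{proof}

\begin{prop}\label{prop:restr}
Let $W\subset\q^*$ be a general subspace of dimension $j$, where $2\le j\le n$.
\begin{itemize}
\item[\sf (i)] $\dim (K_W)_d\le\sum_i\dim\bbk[W]_{d-m_i}$ for all $d$. Equality holds for $d=m_l$
if and only if $K_W$ is free. In that case a homogeneous basis has degrees $m_1,\dots,m_l$.
\item[\sf (ii)] If $j\ge3$, then $K_W$ is free if and only if $K$ is free.
\end{itemize}
\end{prop}

\begin{proof}
Take a general flag $W_2\subset W_3\subset\dots\subset W_n=\q^*$ with $\dim W_i=i$. Write $K^i$ and $C^i$ for
the kernel and cokernel of $\Pi|_{W_i}$. If $h$ is the equation of $W_i$ in $W_{i+1}$, there is
an exact sequence
\begin{equation}\label{eq:snake}
   0\to K^{i+1}/hK^{i+1}\to K^i\to\{c\in C^{i+1}\mid hc=0\}\to0 .
\end{equation}
Hence $\dim K^{i+1}_d\le\sum_{e\le d}\dim K^i_e$, and the inequality follows by induction.

Equality for $d=m_l$ forces all restriction maps $K^j\to\dots\to K^2$ to be onto in degrees $\le m_l$.
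So a basis of $K^2$ lifts to $K^j$. The lifts are linearly independent, and by the inequality they
generate $K^j$. Conversely, a basis of $K^j$ is primitive, and it stays primitive on a general
subspace of dimension $\ge2$. It therefore restricts to a basis of each $K^i$ with $2\le i\le j$. This
proves (i) and the ``if'' part of (ii).

Suppose now that $K^i$ is free and $i\ge3$. A general $h$ lies in no associated prime of $C^{i+1}$
except the maximal one. Hence the last term of \eqref{eq:snake} is supported at the origin, and it vanishes
by Lemma~\ref{lm:depth}. By Nakayama's lemma, $K^{i+1}$ has $l$ generators, so it is free.
\end{proof}

\section{Tame points}\label{sect:tame}

\noindent
In this section and the next, we treat a single algebra and a deformation at the same time. Let $R$ be
either $\bbk[[t]]$ or $\bbk$, and put $t=0$ in the second case. Let $\fQ$ be a Lie algebra over $R$, free of
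rank $n$, such that $\q=\fQ/t\fQ$ and the generic fibre $\q'$ both have index $l$. Now
$S=R[x_1,\dots,x_n]$, differential forms are taken relative to $R$, and $K(\fQ)\subset\Omega^1$ is the
kernel of the structure matrix of $\fQ$.

For $\xi\in\q^*$, let $\hat S_\xi=R[[x-\xi]]$ be the completion of $S$ at $(t,x-\xi)$. It is a Poisson
algebra. By flatness, $\hat K_\xi=K(\fQ)\otimes\hat S_\xi$ is the kernel of the structure matrix over $\hat S_\xi$.

\begin{df}
A point $\xi\in\q^*$ is {\it tame\/} for $\fQ$ if there are central elements
$y_1,\dots,y_l\in\hat S_\xi$ whose differentials are primitive modulo $t$. We call $\fQ$
{\it tame\/} if all points outside a closed subset of codimension $\ge3$ in $\q^*$ are tame.
\end{df}

At a tame point, $dy_1,\dots,dy_l$ are also primitive over $\hat S_\xi$. So they form a basis of
$\hat K_\xi$, and their reductions form a basis of the completion of $K(\q)$. If $\fQ$ is tame, so is $\q$.

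\begin{prop}\label{prop:tame}
Suppose that $\q$ has the codim--3 property, or that $\q$ has the weak codim--3 property and\/
$\trdeg S(\q')^{\q'}=l$. Then $\q$ has the codim--2 property and\/ $\fQ$ is tame.
\end{prop}

\begin{proof}
We use the formal version of Weinstein's splitting theorem \cite{we}, treating $t$ as a central
coordinate. It gives $\hat S_\xi=B[[p_1,q_1,\dots,p_r,q_r]]$, where the $p_i,q_i$ are canonical pairs
and their centraliser $B$ is a power series ring over $R$ in $\dim\q_\xi$ variables. The bracket of $B$
vanishes at the closed point, and the linear part of the bracket of $B/tB$ is that of $\q_\xi$.

If $\xi$ is regular, the bracket of $B$ is zero, because $\ind\q'=l$. So regular points are tame, which
settles the first case.

In the second case, let $\Sigma$ be a component of $\q^*_{sing}$ of codimension $c\le2$, and let
$\xi\in\Sigma$ be a general point. We show that $c=2$ and that $\xi$ is tame.

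(a) {\it The stabiliser.} The rank of $\Pi$ is constant on $\Sigma$ near $\xi$. Hence
$[\q_\xi,\q_\xi]$ lies in the conormal space of $\Sigma$, which has dimension $c$. The algebra $\q_\xi$ is
unimodular, because $\q$ is unimodular and $\q/\q_\xi$ is a symplectic $\q_\xi$-module. It is not nilpotent, so it contains
an element $h$ for which $\ad h$ has a nonzero eigenvalue on $\q_\xi$. This operator has trace zero and rank
$\le c$. Therefore $c=2$. After rescaling, its nonzero eigenvalues are $1$ and $-1$, and the two
eigenvectors span the conormal space. In particular, $\q$ has the codim--2 property.

(b) {\it A grading.} Lift $h$ to the maximal ideal of $B$. The generalised eigenspaces of the derivation
$\{h,\cdot\}$ give a decomposition $B=\prod_{a\in\mathbb Z}B_a$, compatible with the product and the
bracket. Choose coordinates $x\in B_1$, $y\in B_{-1}$ and $z_1=h,z_2,\dots,z_s\in B_0$. Then
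$B_0=R[[xy,z_1,\dots,z_s]]$, $B_1=xB_0$ and $B_{-1}=yB_0$.

We claim that $s=l$. Work modulo $t$. The ideal of the Poisson subvariety $\Sigma$ in $B$ is graded, so by (a) it equals $(x,y)$. It
contains all brackets, since the rank is constant along $\Sigma$. Its elements of weight $\le0$ are
divisible by $y$. So on the divisor $\{y=0\}$ the only brackets of coordinates that survive are the
$\{z_i,x\}$, and the rank there is at most $2$. By the codim--2 property, this rank is the generic
rank $s+2-l$, which is positive and even. The claim follows.

(c) {\it Central elements.} Take $l$ algebraically independent invariants of $\q'$ and clear
denominators. They are central in $\hat S_\xi$, so they lie in $B_0$, and their differentials are
independent. The Poisson matrix of $B_0$ is thus skew-symmetric of size $l+1$ and rank $\le1$. Hence
it is zero.

Define a derivation $\partial$ of $B_0$ by $\{b,x\}=\partial(b)x$. As $\partial(h)$ is a unit,
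$B_0=R[[h,g_1,\dots,g_l]]$ with $\partial(g_i)=0$. Each $g_i$ commutes with $B_0$ and with $x$. It then
commutes with $y$, since $xy\in B_0$. So the $g_i$ are central. Finally, up to a unit,
\[
   dh\wedge dg_1\wedge\dots\wedge dg_l=(x\,dy+y\,dx)\wedge dz_1\wedge\dots\wedge dz_l .
\]
Therefore $dg_1,\dots,dg_l$ are primitive modulo $t$.
\end{proof}

\begin{lm}\label{lm:taylor}
Let $\xi$ be tame, and normalise the $y_i$ to vanish at $x=\xi$. Then the centre of $\hat S_\xi$ is
the power series ring $R[[y_1,\dots,y_l]]$.
\end{lm}

\begin{proof}
If $g$ is central, then $dg=\sum(\partial_ig)\,dy_i$ with unique $\partial_ig\in\hat S_\xi$.
From $\sum d(\partial_ig)\wedge dy_i=0$ and \eqref{eq:cramer} we see that the $\partial_ig$ are central. So
the $\partial_i$ are commuting derivations of the centre, with $\partial_iy_j=\delta_{ij}$. In particular,
the $y_i$ are analytically independent over $R$.

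Subtracting from $g$ its Taylor series in $y$, we may assume that $g$ and all its iterated derivatives
vanish at $x=\xi$. Suppose there is a nonzero $g$ of this kind, and take one of least order in $x-\xi$. Then
$dg$ is nonzero of smaller order, and hence so is some $\partial_ig$. This is a contradiction.
\end{proof}

\section{Constructing invariants from a free kernel}\label{sect:integr}

\noindent
Keep the notation of Section~\ref{sect:tame}. Give $x_i$ and $dx_i$ weight $1$, and $R$ weight $0$.

\begin{lm}\label{lm:division}
Let\/ $\fQ$ be tame, and let $I\subset\Omega^1$ be spanned by a primitive system of homogeneous
forms $\omega_1,\dots,\omega_k$.
\begin{itemize}
\item[\sf (i)] If $\sum\omega_j\wedge\beta_j=0$ for some $1$-forms $\beta_j$, then all $\beta_j$ lie
in $I$. The same holds over each $\hat S_\xi$.
\item[\sf (ii)] A $2$-form belongs to $I\wedge\Omega^1$ provided that it does so over
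$\hat S_\xi$ for every tame $\xi$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Multiply the relation by all $\omega_i$ with $i\ne j$ and use \eqref{eq:cramer}. Primitivity
persists in the completion.

(ii) In (i) we have $\beta_j=\sum_i s_{ij}\omega_i$, and the matrix $(s_{ij})$ must be symmetric. So the
module $N=\Omega^2/(I\wedge\Omega^1)$ has the free resolution
\[
   0\to \operatorname{Sym}^2I\to I\otimes\Omega^1\to\Omega^2\to N\to0 .
\]
Its associated primes are therefore homogeneous and of height $\le2$. The zero set of such a
prime contains the origin of $\q^*=\{t=0\}$, so it meets $\q^*$ in codimension $\le2$. Hence it contains a tame point.
It follows that a nonzero element of $N$ stays nonzero in the completion at some tame point.
\end{proof}

\begin{thm}\label{thm:integr}
If\/ $\fQ$ is tame and $K(\fQ)$ is free, then $K(\fQ)$ has a basis $df_1,\dots,df_l$ with
homogeneous $f_i\in S$.
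\end{thm}

\begin{proof}
Let $\theta_1,\dots,\theta_l$ be a homogeneous basis, of weights $d_1\le\dots\le d_l$. Assume that
$\theta_j=df_j$ for $j\le k$, where $0\le k<l$. Put $I=\langle df_1,\dots,df_k\rangle$ and
$\theta=\theta_{k+1}$. It suffices to find a homogeneous $f$ with $\theta\equiv df \bmod I$, for then $df$
can replace $\theta$ in the basis.

Call a $1$-form {\it locally exact\/} if, over $\hat S_\xi$ for each tame $\xi$, it can be written
as $dg+\sum_{j\le k}a_jdf_j$.

{\bf Claim 1.} $d\theta\in I\wedge\Omega^1$.

At a tame point, $\theta=\sum g_idy_i$, so $d\theta$ lies in $K(\fQ)\wedge\Omega^1$ there. By
Lemma~\ref{lm:division}(ii), $d\theta=\sum_{j=1}^l\theta_j\wedge\beta_j$. We may take $\beta_j$
homogeneous of weight $d_{k+1}-d_j$. A $1$-form of weight $\le0$ is zero, so $\beta_j=0$ for $j>k$.

{\bf Claim 2.} {\it The form $\theta$ is locally exact.}

Let $\xi$ be tame. The forms $df_1,\dots,df_k$ are part of a basis of $\hat K_\xi$, so we may assume that
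$y_j=f_j-f_j(\xi)$ for $j\le k$. Write $\theta=\sum g_idy_i$. For $i>k$, multiply $d\theta$ by all $dy_j$ with
$j\ne i$. Claim~1 gives $dg_i\wedge dy_1\wedge\dots\wedge dy_l=0$. So $g_i$ is central, and
$g_i\in R[[y]]$ by Lemma~\ref{lm:taylor}.

Thus $\theta'=\sum_{i>k}g_idy_i$ is a form in the variables $y$, and
$d\theta'\wedge dy_1\wedge\dots\wedge dy_k=0$. The formal Poincar\'e lemma, with $y_1,\dots,y_k$ as
parameters, proves the claim.

{\bf Claim 3.} {\it A homogeneous locally exact form $\alpha$ lies in $dS+I$.}

We use induction on the weight $w$ of $\alpha$, the case $w\le0$ being empty. At a tame point,
$\alpha=dg+\sum a_jdf_j$, and so $d\alpha=-\sum df_j\wedge da_j$. By Lemma~\ref{lm:division}(ii),
\[
   d\alpha=\sum_{j\le k}df_j\wedge\beta_j
\]
with $\beta_j$ homogeneous of weight $w-d_j<w$. By Lemma~\ref{lm:division}(i),
$\beta_j\equiv-da_j\bmod I$ at each tame point. So the $\beta_j$ are locally exact, and by induction
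$\beta_j\equiv db_j\bmod I$ with $b_j\in S$. Let $\iota$ be contraction with the Euler vector field.
Cartan's formula gives
\[
  w\alpha=d\iota\alpha+\iota\,d\alpha
  =d\iota\alpha+\sum_j\bigl(d_jf_j\beta_j-(\iota\beta_j)\,df_j\bigr)
  \equiv d\Bigl(\iota\alpha+\sum_jd_jf_jb_j\Bigr)\mod I .
\]

Claims 2 and 3 provide the required $f$.
\end{proof}

\begin{thm}\label{thm:general}
An arbitrary Lie algebra $\q$ has the Kostant property if and only if it is tame and $K$ is free.
The basic invariants then have degrees $m_1+1,\dots,m_l+1$.
\end{thm}

\begin{proof}
If $df_1,\dots,df_l$ is a basis of $K$, then every point is tame, with $y_i=f_i$. The converse is
Theorem~\ref{thm:integr} for $R=\bbk$. The degrees are given by Proposition~\ref{prop:restr}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:tame}, $\q$ is tame and has the codim--2 property. So (i) and (ii) are
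equivalent by Theorem~\ref{thm:general}. Conditions (ii) and (iii) are equivalent by
Proposition~\ref{prop:restr}. The last assertion is Proposition~\ref{prop:poly}.
\end{proof}

\section{The degree of the singular set}\label{sect:degree}

\noindent
In this section $S=S(\q)$ and $\q$ has the codim--3 property. The module
$\Ext^2_S(\coker\Pi,S)$ is supported in $\q^*_{sing}$. For a component $\Sigma$ of codimension three,
let $\mu_\Sigma\ge0$ be the length of this module at the generic point of $\Sigma$. Put
\[
    \delta(\q)=\sum_\Sigma\mu_\Sigma\deg\Sigma .
\]

\begin{lm}\label{lm:mult}
If $\q_\xi\simeq\tri\dotplus\bbk^{l-1}$ for a general $\xi\in\Sigma$, then $\mu_\Sigma=1$.
\end{lm}

\begin{proof}
Over the local ring $\co$ of $\xi$, the matrix $\Pi$ is congruent to the direct sum of an invertible matrix and a
skew-symmetric matrix $(p_{ij})$ of size $l+2$ and rank $2$. The linear part of $(p_{ij})$ is the structure matrix of
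$\q_\xi$. So we may assume that $p_{12},p_{13},p_{23}$ are part of a regular system of parameters.

For $j>3$, the Pl\"ucker relation $p_{23}p_{1j}-p_{13}p_{2j}+p_{12}p_{3j}=0$ and the exactness of the
Koszul complex show that $(p_{1j},p_{2j},p_{3j})$ is a combination of the columns of the upper left
$3\times3$ block. A further congruence makes these entries zero. As the rank is $2$, only that block
remains. It is the middle map of the Koszul complex, so the $\Ext^2$ of its cokernel is
$\co/(p_{12},p_{13},p_{23})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Adding an Abelian direct summand changes neither side of the inequality, nor the freeness of $K$. So let $n\ge4$.
Take a general four-dimensional $W\subset\q^*$. On $\BP^3=\BP(W)$, the map $\Pi:\co^n\to\co(1)^n$ has
constant rank outside a finite set. Let $\cK$, $M$ and $C$ be its kernel, image and cokernel, and put
$E=\cK^\vee$. The sheaves $\cK$ and $E$ are reflexive, and $E|_L\simeq\bigoplus\co_L(m_i)$ on a general line $L$.

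Dualising $0\to\cK\to\co^n\to M\to0$, we obtain
\begin{equation}\label{eq:dual}
   0\to M^\vee\to\co^n\to E\to Q\to0,\qquad Q=\sExt^1(M,\co)=\sExt^2(C,\co).
\end{equation}
Away from the origin, a general linear form is not a zero divisor on $\coker\Pi$ or on any
$\Ext^i_S(\coker\Pi,S)$. Hence $\Ext^2$ commutes with restriction to $\BP^3$, and $Q$ has length
$\delta(\q)$.

{\bf Claim 1.} $\delta(\q)=\chi(E(-1))+\chi(E(-2))$.

Since $\Pi$ is skew-symmetric, the subsheaf $M(-1)\subset\co^n$ lies in $M^\vee$. The two coincide outside
a finite set. As $\co^n/M^\vee$ is torsion-free, $M^\vee/M(-1)$ is the torsion subsheaf of $C(-1)$. Let
$\tau$ be its length. By local duality, $\sExt^1(\cK,\co)=\sExt^3(C,\co)$ also has length $\tau$.

Twist \eqref{eq:dual} by $-1$ and use $\chi(\co(-1))=\chi(\co(-2))=0$. This gives
\[
  \delta(\q)=\chi(E(-1))+\chi(M(-2))+\tau=\chi(E(-1))-\chi(\cK(-2))+\tau .
\]
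By reflexivity, $\sExt^i(\cK,\co)=0$ for $i\ge2$. So Serre duality yields
$-\chi(\cK(-2))=\chi(E(-2))-\tau$, and the claim follows.

{\bf Claim 2.} $H^2(E(k))=0$ {\it for} $k\ge-2$.

By \eqref{eq:dual}, this space embeds in $H^3(M^\vee(k))=H^3(M(k-1))$. The latter is a quotient of
$H^3(\co(k-1))^n=0$.

Now take a general plane $H\supset L$. The sheaves $E$ and $E|_H$ are torsion-free, so
\begin{equation}\label{eq:h0}
  h^0(E(k))\le\sum_{j\le k}h^0(E|_H(j))\le\sum_{j\le k}\sum_{e\le j}h^0(E|_L(e))
  =\sum_ih^0(\co_{\BP^3}(m_i+k)).
\end{equation}
Together with the two claims, this gives the required inequality:
\[
 \delta(\q)\le h^0(E(-1))+h^0(E(-2))\le\sum_i\left[\binom{m_i+2}{3}+\binom{m_i+1}{3}\right]
 =\sum_i\frac{m_i(m_i+1)(2m_i+1)}{6}\,.
\]

If $\q$ has the Kostant property, then $E\simeq\bigoplus\co(m_i)$, and equality follows from Claim~1.

Conversely, assume equality. Then \eqref{eq:h0} is an equality for $k=-1$, so
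$H^0(E(j))\to H^0(E|_L(j))$ is onto for all $j\le-1$. Hence the inclusion of each summand
$\co_L(m_i)\subset E|_L$ with $m_i>0$ extends to a map $\co(m_i)\to E$. The quotient of $E|_L$ by these
summands is a trivial bundle, onto which $\co_L^n$ surjects by \eqref{eq:dual}. So its sections also lift to
sections of $E$.

We obtain a map $\varphi:\bigoplus\co(m_i)\to E$ that is bijective along $L$. Both sheaves have the
same first Chern class, so $\det\varphi$ is a nonzero constant. By reflexivity, $\varphi$ is an isomorphism. Thus
$K_W=\bigoplus_kH^0(\cK(k))$ is free. By Proposition~\ref{prop:restr}(ii), $K$ is free, and
Theorem~\ref{thmA} applies.
\end{proof}

\begin{rems}
1. If $\q$ is non-Abelian and has the codim--4 property, then $\delta(\q)=0$, whereas
$\sum m_i=(n-l)/2>0$. So $\q$ does not have the Kostant property. This recovers the known bound on
the codimension of $\q^*_{sing}$, cf.~\cite{ov}.

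2. For a reductive $\g$, the $m_i$ are the exponents and Lemma~\ref{lm:mult} applies. The number of
exponents $\ge j$ is the number of positive roots of height $j$. So the equality reads
$\deg\g_{sing}=\sum_{\alpha>0}\operatorname{ht}(\alpha)^2$. For $\mathfrak{sp}_4$ this is $15$, and indeed the two
components of $\g_{sing}$ have degrees $5$ and $10$.
\end{rems}

\section{Deformations and contractions}\label{sect:def}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{prop:tame}, $\fQ$ is tame and $\q$ has the codim--2 property. The module
$\mathbf K=K(\fQ)$ is graded and reflexive, and $\mathbf K/t\mathbf K\subset K(\q)$. This inclusion is an
equality at every tame point.

1. Here $K(\q)$ is free. By Lemma~\ref{lm:depth}, $\mathbf K/t\mathbf K=K(\q)$. By Nakayama's lemma,
applied in each degree, $\mathbf K$ has $l$ generators, so it is free. Theorem~\ref{thm:integr} provides a
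basis $dF_1,\dots,dF_l$ with homogeneous $F_i$. It is also a basis of $K(\q')$, and its reduction is a basis
of $K(\q)$. By Proposition~\ref{prop:poly}(i), the $F_i$ are basic invariants of $\q'$, and their
reductions are basic invariants of $\q$.

2. By semicontinuity, $\q'$ has the codim--2 property. So, for basic invariants $F_i$ of $\q'$, the
form $dF_1\wedge\dots\wedge dF_l$ is a scalar multiple of the contraction of the volume form with the top
power of the Poisson tensor. Hence $\sum\deg F_i=(n+l)/2$ and $\q'$ is unimodular. Then $\q$ is
unimodular as well.

(ii)$\Rightarrow$(i) is now \cite[Theorem\,1.2]{p}, whose proof does not use algebraicity.

Assume (i). Passing to limits shows that the Hilbert function of $S(\q)^\q$ is at least that of
$S(\q')^{\q'}$. So $S(\q)^\q$ has $l$ generators. By Proposition~\ref{prop:poly}(ii), $\q$ has the Kostant
property. Part~1 gives (ii), and together with Proposition~\ref{prop:restr}(i) it gives (iii).

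Assume (iii). The module $\mathbf K/t\mathbf K$ has the Hilbert function of $K(\q')$, which is free with
generators of degrees $m_i$. So $K(\q)$ attains the bound of Proposition~\ref{prop:restr}(i), and it is free. As
$\q$ is tame, Theorem~\ref{thm:general} gives (i).
\end{proof}

\begin{cor}\label{cor:open}
Let $\mathcal L_{n,l}$ be the variety of Lie brackets of index $l$ on $\bbk^n$. The brackets with the
codim--3 property and the Kostant property, with prescribed degrees of basic invariants, form an open
subset of $\mathcal L_{n,l}$.
\end{cor}

\begin{proof}
The codim--3 property is open in $\mathcal L_{n,l}$. On this open set, the subset $U$ in question is defined by
the existence of independent invariants of the given degrees, whose sum must be $(n+l)/2$. So $U$ is constructible.

If $U$ were not open, some irreducible curve would meet $U$ in a finite non-empty set. A formal branch of this curve at a
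point of $U$ is a deformation to which Theorem~\ref{thmC}(1) applies. Since invariants commute with
field extensions, the general point of the curve would lie in $U$. This is a contradiction.
\end{proof}

\section{$\mathbb Z_2$-contractions and two counterexamples}\label{sect:ex}

\noindent
Let $\g=\g_0\oplus\g_1$ be a $\mathbb Z_2$-graded reductive Lie algebra and $\ka=\g_0\ltimes\g_1$. We use the
results of \cite{kr} recalled in \cite[Section\,2]{p}, and the following facts.

\begin{itemize}
\item[(A)] $\ind\ka=\rk\g$, and $\ka$ has the codim--2 property. For
$\eta=(\alpha,\xi)\in\g_0^*\oplus\g_1^*$ we have $\dim\ka_\eta=\dim\g_{1,\xi}+\dim(\g_{0,\xi})_{\bar\alpha}$,
where $\bar\alpha$ is the restriction of $\alpha$ to $\g_{0,\xi}$ \cite[Sections\,2,\,3]{p}.
\item[(B)] $\ka$ has the codim--3 property if and only if the Satake diagram has no {\it trivial\/} node,
that is, no white node without arrows and without black neighbours \cite{py14}.
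\item[(C)] For an indecomposable pair, the restriction $\bbk[\g]^G\to\bbk[\g_1]^{G_0}$ is onto, with four
exceptions \cite{he}. Two of them are of type $\mathbf E_6$; these have rank $2$ and no trivial node. The other two have
ranks $3$ and $4$.
\item[(D)] $\ind\g_\xi=\rk\g$ for all $\xi\in\g$ (Elashvili's conjecture, see \cite{cm}).
\end{itemize}

\begin{prop}\label{prop:z2}
The algebra $\ka$ has the weak codim--3 property.
\end{prop}

\begin{proof}
Clearly $\ka$ is unimodular. Let $\eta=(\alpha,\xi)$ be a general point of a component $\Sigma$ of
$\ka^*_{sing}$ of codimension two. Let $\el$ be the centraliser in $\g$ of the semisimple part of $\xi$, and
let $j$ be the rank of the induced grading of $[\el,\el]$. The points of $\g_1$ with a given $j$ form a set of
pure codimension $j$, so $j\le2$.

The map $G_0\times\el_1\to\g_1$ is smooth at $(1,\xi)$, and the points of $\el_1$ near $\xi$ have the same
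centraliser in $\g$ as in $\el$. By (A), the singular set of $\el_0\ltimes\el_1$ has codimension two at the
restriction of $\eta$. By (B), the Satake diagram of $[\el,\el]$ has a trivial node. In particular, $j\ge1$.

Suppose that $j=2$. For dimension reasons, $\alpha$ is then general in $\g_0^*$ and $\xi$ is $G_0$-regular. By (C), the
restriction map for $\el$ is onto. So $\g_{1,\xi}$ is spanned by gradients of invariants of $\el$, and these are
central in $\g_\xi$. Thus $\g_\xi=\g_{0,\xi}\dotplus\g_{1,\xi}$. By (A) and (D),
$\dim\ka_\eta=\dim\g_{1,\xi}+\ind\g_{0,\xi}=\rk\g$. This contradicts the singularity of $\eta$.

Hence $j=1$, and the grading of $[\el,\el]$ is the sum of $(\tri,\mathfrak{so}_2)$ and a trivial one. So
$\el_0\ltimes\el_1$ is the direct sum of $\mathfrak{so}_2\ltimes\bbk^2$ and a reductive algebra, and
$\xi$ must be semisimple. Moving $\eta$ in its orbit, we may assume that $\alpha\in\el_0$. Then $\ka_\eta$ contains
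$\mathfrak{so}_2\ltimes\bbk^2$, which is not nilpotent.
\end{proof}

So Theorems~\ref{thmA} and \ref{thmC} apply to all the algebras of \cite[Conjecture\,0.1]{p}. In particular, if $S(\ka)^\ka$ is
polynomial, then it is spanned by highest components of invariants of $\g$. This fails for the four pairs in (C),
see \cite[Remark\,4.3]{p}. Hence $S(\ka)^\ka$ is not polynomial for these pairs. This is a theorem of Yakimova
\cite{y17}, obtained here without computing with the invariants of $\ka$.

The last two examples have the codim--2 property and $\trdeg S(\q)^\q=\ind\q$. They show that the hypothesis on
nilpotent stabilisers cannot be dropped.

\begin{ex}[a free kernel without polynomiality]
Let $\q$ be the nilpotent algebra with basis $u,v,x,y,z,a,b$ and nonzero brackets
\[
 [u,y]=x,\quad [u,z]=[u,b]=y,\quad [u,a]=-b,\quad [v,a]=y,\quad [v,b]=-x .
\]
Here $l=3$ and $\q^*_{sing}=\{x=y=0\}$. The forms
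\[
   dx,\qquad y\,dy-x\,dz,\qquad \theta=b\,dy-y\,dz+x\,da+y\,db
\]
lie in $K$ and are primitive, so $K$ is free. If $\theta$ occurs with coefficient $c$ in an element of $K$ of weight
$2$, then $dy\wedge dz$ occurs in its differential with coefficient $-c$. So $K$ has no basis of homogeneous closed forms. By
Proposition~\ref{prop:poly}(ii), $S(\q)^\q$ is not polynomial.
\end{ex}

\begin{ex}[polynomiality without a good generating system]
Let $\q_t$ have basis $u,v,x,y,a_1,\dots,a_4$ and nonzero brackets
\[
  [u,a_1]=[v,a_2]=x,\qquad [u,a_2]=[v,a_3]=y,\qquad [v,a_4]=tx .
\]
For every $t$, the index is $4$ and the singular set is $\{x=y=0\}$. The algebras with $t\ne0$ are isomorphic, so $\q_0$
is a contraction of $\q_1$. By \cite[Theorem\,1.2]{p}, basic invariants are
\begin{align*}
  &x,\quad y,\quad t(ya_1-xa_2)+xa_4,\quad txa_3-ya_4 &&\text{for } t\ne0,\\
  &x,\quad y,\quad a_4,\quad y^2a_1-xya_2+x^2a_3 &&\text{for } t=0 .
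\end{align*}
Both algebras have the Kostant property, but the degrees differ. So the basic invariants of $\q_0$ are not limits of
basic invariants of $\q_1$.
\end{ex}

\end{document}
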